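# Tight Bounds for Deterministic Straggler Identification via Buffering and Alternating Walks

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the straggler identification problem of Eppstein and Goodrich, a subset of $n$ identifiers undergoes insertions and deletions, and must be listed whenever at most $d$ members remain. Their deterministic solution uses $(1+o(1))(d+1)\log n$ bits and rewrites them all on every update. We determine how much rewriting is necessary. For $d\le n^{1-\Omega(1)}$, with $r\ge d+10\log n$ bits more than the minimum possible space, the optimal amortized update cost is $\Theta(1+d\log n/r)$ words. This holds for almost all $n$, and for all large $n$ if $r\ge d\log d$ or if updates may arrive out of order. The lower bound applies to arbitrary deterministic structures, and separates them exponentially from randomized ones. We also give an explicit structure with $(1+o(1))d\log n$ bits, polylogarithmic worst-case update time, and listing time nearly linear in $d$. Finally, we reduce the space to the optimal $O(d\log(n/d))$ bits for every $d\le n/2$, using a precomputed string that is counted in the space bound.

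## 1 Introduction

Picture a ranger, Alice, at the only gate to a mountain trail. Hikers show her their permit numbers on the way up and again on the way down. At dusk she must tell a search party which few are still on the mountain. Her notebook is far too small to list everyone who passes, and a method that only usually works will not do. She could keep a page of algebraic checksums, but then each hiker must wait while she rewrites the page. She could use the margin for a short list of recent hikers, and rewrite the page only when the margin fills. Is there any better use for the margin?

More precisely, let $U=\{1,\dots,n\}$. The *straggler identification problem* [EG] asks for a small data structure supporting three operations on an initially empty set $S\subseteq U$:

- **Insert** $x$, which is legal when $x\notin S$.
- **Delete** $x$, which is legal when $x\in S$.
- **ListStragglers**, which outputs $S$ if $|S|\le d$, and otherwise reports that $S$ is too large.

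We also consider an *out-of-order* version, in which an acknowledgment may be seen before its packet. Here every sequence of updates is legal, so multiplicities may be any integers. A query must be answered correctly whenever all multiplicities are $0$ or $1$.

Logarithms are binary, and $\tilde O(x)$ means $O(x\log^{O(1)}x)$. Eppstein and Goodrich [EG, Theorem 1] solve the problem deterministically with $(1+o(1))(d+1)\log n$ bits. Their updates take $\tilde O(d\log n)$ bit operations, and their queries take
$$\tilde O\big(d\log^3n+d^2\log n+d^{3/2}\log^2n\,\min(d,\log n)\big).$$

### 1.1 New Results

We improve all three bounds, and find the optimal trade-off between the first two.

- In Section 2 we give, for every $1\le T\le d$, an explicit structure with $d\lceil\log(n+1)\rceil+O(T\log n)$ bits. Updates take $\tilde O(d\log n)/T$ bit operations in the worst case, and queries take $\tilde O(d\log^2n)$. This construction assembles known techniques, with attention to scratch space.
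- In Section 3 we prove our main result, that buffering is the best possible use of spare memory. Under the conditions in the abstract, $r$ spare bits give update cost $\Theta(1+d\log n/r)$. Thus space within a factor $1+\epsilon$ of optimal costs $\Theta(1/\epsilon)$ words per update. The lower bound charges only for words that change. It does not assume linearity, history independence, or nonadaptive memory access.
- In Section 4 we achieve $O(d\log(n/d))$ bits for every $d\le n/2$, with $\log^{O(1)}n$ worst-case update time and $d\log^{O(1)}n$ query time. This structure is not explicit: it stores a string depending only on $n$ and $d$. Almost every string makes it correct on all inputs simultaneously.

Our space bounds include all scratch space used by updates, but not the temporary space used to answer a query.

### 1.2 Related Work

The BCH sketch of Dodis et al. [DORS] stores $d$ field elements and updates all of them. Barkay, Porat, and Shalem [BPS] obtain polylogarithmic update time and nearly linear decoding with about $2d$ field elements by batching updates; see also [FJW]. We spread each batch over later updates, as do Kane et al. [KNPW]. Other deterministic sketches use expanders [CR], at a cost of $O(d\log^2n)$ bits, or tables with guaranteed peeling [MBYR]. Algebraic-geometry codes give $O(d\log(n/d))$ bits explicitly, but with running times polynomial in $n$.

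Randomized solutions include the invertible Bloom filter [EG] and its descendants. Klausen, Pagh, and Walzer [KPW] use $(1+\epsilon)d$ words with update time $O(\log(1/\epsilon))$, as do Xu et al. [X+] for random inputs. Liu et al. [LXYZ] come within $O(d)$ bits of the counting bound using shared randomness. All of these can fail.

The closest lower bounds are those of Xu et al. [X+]. They prove an $\Omega(\log(1/\epsilon))$ bound, and rule out small zero-error sketches with constant update cost. Their model requires the state to depend only on the set, and each identifier to have fixed write locations. Larsen, Nelson, and Nguyen [LNN] likewise assume nonadaptive updates for other streaming problems. Such assumptions exclude buffers, which can provably help [AY]. Our trade-off has the same form as the one Gál and Miltersen [GM] prove for static polynomial evaluation.

## 2 Straggler Detection via Buffered Power Sums

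### 2.1 Arithmetic in Binary Fields

Let $\ell=\lceil\log(n+1)\rceil$, and regard identifiers as nonzero elements of $GF[2^\ell]$. This field has a basis $1,\theta,\dots,\theta^{\ell-1}$, constructible deterministically in $\ell^{O(1)}$ time [Sh].

We use the following standard facts [GG, Chapters 8–12]. Polynomials of degree $k$ can be multiplied, and units inverted modulo $z^k$, in $\tilde O(k\ell)$ bit operations and $O(k\ell)$ bits of space. (For the space bound, use Kronecker substitution, and perform the recursive products of Schönhage's algorithm one at a time.) The same time suffices for a greatest common divisor, for reduction modulo several polynomials of total degree $k$, and for finding the minimal polynomial of a recurrence of order at most $k$ from $2k$ terms.

### 2.2 The Power Sums of a Batch

**Lemma 1:** *Given $x_1,\dots,x_T$ with $T\le d$, the sums $\sum_i x_i^j$ for $0\le j<2d$ can be produced in order in $\tilde O(d\ell)$ bit operations, using $O(T\ell)$ bits.*

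**Proof:** These sums are the coefficients of the series
$$\sum_i\frac1{1-x_iz}=\frac{P(z)}{Q(z)},\qquad \deg P<T,\quad \deg Q\le T,\quad Q(0)=1.$$
Compute $P$ and $Q$ by adding fractions in pairs, discarding each level of the computation when the next is complete. Put $C=PQ^{-1}\bmod z^T$ and $P'=(P-CQ)/z^T$. Then $P/Q=C+z^TP'/Q$ and $\deg P'<T$. We output $C$, replace $P$ by $P'$, and repeat, for $\lceil2d/T\rceil$ rounds. ∎

### 2.3 The Algorithm

**Theorem 1:** *For $1\le T\le d$, both versions of the problem have a deterministic solution with $d\lceil\log(n+1)\rceil+O(T\log n)$ bits, in which updates take $\tilde O(d\log n)/T$ bit operations in the worst case and queries take $\tilde O(d\log^2n)$.*

**Proof:** We store $|S|$ modulo $2^\ell$ and, as in [DORS], the sums $s_j=\sum_{x\in S}x^j$ for odd $j<2d$. An insertion or deletion of $x$ adds $x^j$ to $s_j$. Updates enter one of two buffers of size $T$. While one buffer fills, we apply the other using Lemma 1, dividing the work equally among the $T$ updates.

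A query first completes all pending work and tests the count. If $|S|\le d$, it obtains $s_1,\dots,s_{2d}$ from $s_{2j}=s_j^2$. It then finds the minimal polynomial of this sequence, which is $f(z)=\prod_{x\in S}(z-x)$.

We find the roots by Berlekamp's trace method [Be]. Compute $g_i=z^{2^i}\bmod f$ for $0\le i<\ell$, and then
$$h_j=\sum_{i<\ell}\theta^{j2^i}g_i\qquad(0\le j<\ell).$$
For each coefficient position, the latter step asks for $\ell$ terms of a series $\sum_i a_i/(1-\theta^{2^i}y)$. As in Lemma 1, this takes $\tilde O(\ell^2)$ bit operations.

At a root $x$ we have $h_j(x)=\mathrm{Tr}(\theta^jx)\in\{0,1\}$, and these $\ell$ bits determine $x$. For each $j$ in turn, reduce $h_j$ modulo the current factors of $f$, and split each factor by its gcd with the remainder. Each round takes $\tilde O(d\ell)$ bit operations, and after $\ell$ rounds all factors are linear. ∎

Taking $T=\lceil d/\log(2d)\rceil$ gives $(1+o(1))d\log n$ bits as $d\to\infty$, with update time $\log n\cdot\log^{O(1)}(d\log n)$.

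## 3 Impossibility Results for Fast Updates

A deterministic solution is a finite automaton, with a transition for each update and an answer for each state. Let $\mathrm{OPT}(n,d)$ be the logarithm of the least possible number of states, and define $\mathrm{OPT}^{\pm}(n,d)$ likewise for the out-of-order version. Both are nondecreasing in $n$. Counting answers, and using the unbuffered power sums, gives
$$d\log(n/d)\le \mathrm{OPT}(n,d)\le\mathrm{OPT}^{\pm}(n,d)\le(d+1)\lceil\log(n+1)\rceil.\tag{1}$$
The exact optimum is unknown, and our argument does not need it.

Fix a solution whose entire state consists of $c$ cells of $w$ bits. The *cost* of an update is the number of cells it changes. The *amortized cost* is the limit superior, as $N\to\infty$, of the largest average cost of a legal sequence of $N$ updates.

Choose a set $R\subseteq U$ of $m>d$ identifiers, and put
$$b=\log(m/d),\qquad \rho=cw-\mathrm{OPT}(n-m,d).$$
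For the out-of-order version, instead take $R=U$ and $\rho=cw-\mathrm{OPT}^{\pm}(n,d)$. Given a current set $Y\subseteq R$, to *toggle* $x\in R$ is to delete it if $x\in Y$ and insert it otherwise.

We first find a region of the state space in which a typical set has few representations. The use of sink components comes from Ganguly [Ga] and Li, Nguyen, and Woodruff [LNW]. Their reduction to linear sketches can fail when multiplicities are restricted [KP], so we use the components to build a smaller automaton instead.

**Lemma 2:** *There are nonempty sets $K(Y)$ of states, one for each $Y\subseteq R$, with the following properties.*

*(a) Each state of $K(Y)$ is reached by a legal history after which toggles starting from $Y$ are legal. Toggling $x$ takes it into $K(Y\triangle\{x\})$.*

*(b) If $0<|Y\triangle Y'|\le d$, then $K(Y)$ and $K(Y')$ are disjoint.*

*(c) The average of $|K(Y)|$ over all $Y$ is at most $2^\rho$.*

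**Proof:** Consider first the original problem. Call a state *clean* if it is reached by a legal history whose final set is disjoint from $R$. A *loop* is a legal sequence of updates on $R$ that begins and ends with no member of $R$ present. Loops take clean states to clean states, and so define a directed graph on them. A *sink* is a strongly connected component with no outgoing edge.

Choose one representative from each sink. For each clean state, choose a loop leading from it to a representative. We obtain a solution for the universe $U\setminus R$ by running the chosen loop initially and after each update. Loops do not change the set, so this solution is correct. Its states are the representatives. There are therefore at least $2^{\mathrm{OPT}(n-m,d)}$ sinks.

For a sink $K$, let $K(Y)$ consist of the states obtained from $K$ by legal sequences on $R$ that take $\emptyset$ to $Y$. The representative of $K$ is reached with some set $S_0$ disjoint from $R$. By strong connectivity, every state of $K(Y)$ is reached with the set $S_0\cup Y$. Property (a) follows.

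Suppose that a state lies in both $K(Y)$ and $K(Y')$, where $|Y\triangle Y'|\le d$. Deleting $S_0\cup(Y\cap Y')$ is legal after both histories. The resulting state must list both $Y\setminus Y'$ and $Y'\setminus Y$. These disjoint sets are then equal, hence empty, which proves (b).

Finally, deleting $Y$ in increasing order completes a loop, and so takes $K(Y)$ into $K$. Thus, for fixed $Y$, the sets $K(Y)$ of different sinks are disjoint, and their sizes sum to at most $2^{cw}$. Averaging over $Y$ and over sinks gives a sink satisfying (c).

In the out-of-order version, call every reachable state clean, and call any sequence with zero net effect a loop. The representatives now solve the problem on all of $U$. Define $K(Y)$ using sequences with net effect $Y$. The remaining argument is the same, with $S_0$ a signed multiset. ∎

**Lemma 3:** *For even $q$, toggling $q$ independent uniform elements of $R$ produces any specified net change with probability at most $(q/m)^{q/2}$.*

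**Proof:** Let $p$ be the distribution of the change after $q/2$ toggles. The probability of a change $Y$ is $\sum_Zp(Z)p(Z\triangle Y)$. By Cauchy–Schwarz this is largest for $Y=\emptyset$. In that case the $q$ elements can be matched in equal pairs. There are at most $q^{q/2}$ matchings, and each succeeds with probability $m^{-q/2}$. ∎

The next lemma is the heart of the proof. After a sufficiently long batch of updates, the structure cannot remember much about which batch it was. We may therefore run one batch forward, another backward, and so on, reaching many different sets while changing only the cells that a single batch changes. We sample this walk as in entropy proofs of path-counting inequalities (e.g., [KR]).

**Lemma 4:** *Let $T=\lceil4(\rho+c)/b\rceil$, and suppose that $T\le d/4$. Let $(Y,\sigma)$ be any random pair with $Y$ a uniform subset of $R$ and $\sigma\in K(Y)$. Toggle the entries of an independent uniform sequence $X\in R^T$, obtaining $(Y',\tau)$. The set $W$ of cells in which $\sigma$ and $\tau$ differ satisfies $\mathbb E|W|\ge db/(16w)$.*

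**Proof:** Write $A=(Y,\sigma)$ and $B=(Y',\tau)$, and let $H$ denote entropy. We have $H(W)\le c$, and $X$ is independent of $A$. The set $Y'$ is uniform for each value of $X$, so $X$ is also independent of $Y'$. Lemma 2(c) and Jensen's inequality give $H(\tau\mid Y')\le\rho$. Hence
$$H(X\mid A,W)\ge T\log m-\rho-c,\qquad H(X\mid B,W)\ge T\log m-\rho-c.\tag{2}$$

Put $k=2\lfloor d/(4T)\rfloor$ and $q=kT$, so that $q$ is even and $d/4\le q\le d/2$. Draw $(W,A_0)$ from the distribution of $(W,A)$. Keeping $W$ fixed, take the following steps for $i=1,\dots,k$, each with fresh randomness.

- If $i$ is odd, draw $(X_i,A_i)$ from the distribution of $(X,B)$ given $W$ and $A=A_{i-1}$.
- If $i$ is even, draw $(X_i,A_i)$ from the distribution of $(X,A)$ given $W$ and $B=A_{i-1}$.

By induction, $(W,A_{i-1},X_i,A_i)$ is distributed as $(W,A,X,B)$ for odd $i$, and as $(W,B,X,A)$ for even $i$. Given $W$ and $A_{i-1}$, the sequence $X_i$ is independent of the earlier steps. The chain rule and (2) therefore give
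$$H(X_1,\dots,X_k\mid W,A_0)\ge q\log m-k(\rho+c)\ge q\log m-qb/4.$$

Write $A_i=(Y_i,\sigma_i)$. In either direction, $Y_i$ is obtained from $Y_{i-1}$ by toggling $X_i$. By Lemma 3, at most $m^q2^{-qb/2}$ values of $(X_1,\dots,X_k)$ lead from $Y_0$ to any given $Y_k$. Consequently
$$H(Y_k\mid W,A_0)\ge qb/2-qb/4\ge db/16.\tag{3}$$

Now fix $W$ and $A_0$. Any two possible values of $Y_k$ differ in at most $2q\le d$ elements. Since $\sigma_k\in K(Y_k)$, Lemma 2(b) shows that $\sigma_k$ determines $Y_k$. But $\sigma_k$ agrees with $\sigma_0$ outside $W$, so it has at most $2^{w|W|}$ possible values. The left side of (3) is thus at most $w\,\mathbb E|W|$. ∎

**Theorem 2:** *In either version of the problem, if $T=\lceil4(\rho+c)/b\rceil\le d/4$, then the amortized update cost is at least $db/(16wT)$.*

**Proof:** Choose $Y$ uniformly, and reach a state of $K(Y)$ by a history of bounded length. Then toggle independent uniform elements of $R$. Lemma 4 applies to every successive group of $T$ toggles. Letting the number of groups grow proves the bound in expectation, and hence for some sequences. ∎

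We can now state the trade-off. Let OPT denote the optimum for the version under consideration.

**Theorem 3:** *Fix $\gamma>0$. Let $n$ be sufficiently large, $w=\lceil\log(n+1)\rceil$, $1\le d\le n^{1-\gamma}$, and $r\ge d+10\log n$. Among deterministic structures with at most $\mathrm{OPT}+r$ bits, the optimal amortized update cost is*
$$\Theta\left(1+\frac{d\log n}{r}\right)$$
*in each of the following cases:*

1. *the out-of-order version;*
2. *the original problem, when also $r\ge d\log d$;*
3. *the original problem, for each $N$ and $d\le N^{1-\gamma}$, for all but $O(N^{1-\gamma/2}\log N)$ values of $n\in[N,2N)$.*

*The exceptional values do not depend on $r$. The same bounds hold if reading a cell is also charged.*

**Proof:** For the upper bound, store the state of an optimal automaton, a one-cell counter, and a buffer of $T'=\min(d,\lfloor r/(2w)\rfloor-1)$ updates occupying two cells each. This takes at most $\mathrm{OPT}+r$ bits. Appending an update accesses $O(1)$ cells, and emptying the full buffer accesses $O(d)$. A query applies the buffered updates before answering.

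For the lower bound, every toggle costs at least one, by Lemma 2(b). We may therefore assume $r\le d\log n$, so that $c=O(d)=O(r)$. In each case we choose $m$ so that $b=\Omega(\log n)$ and $\rho=O(r)$.

In case 1, take $m=n$. In case 2, take $m=\lceil n/2\rceil$. By (1),
$$\mathrm{OPT}(n,d)-\mathrm{OPT}(n-m,d)=O(d\log d+d+\log n)=O(r).$$
In case 3, take $m=\lceil N^{1-\gamma/2}\rceil$. Telescoping gives
$$\sum_{n=N}^{2N-1}\big(\mathrm{OPT}(n,d)-\mathrm{OPT}(n-m,d)\big)\le m\,\mathrm{OPT}(2N,d)=O(md\log N).$$
The terms are nonnegative, so only $O(m\log N)$ of them exceed $d$. For every other $n$ we have $\rho\le r+d\le2r$.

Thus $T=O(r/\log n)$ in Theorem 2. If $T\le d/4$, that theorem gives cost $\Omega(d\log n/r)$. Otherwise $d\log n/r=O(1)$, and the bound of one suffices. ∎

For example, fix $\epsilon>0$ and let $d\to\infty$ with $d=n^{o(1)}$. A deterministic structure with $(1+\epsilon)d\log n$ bits must change $\Omega(1/\epsilon)$ words per update, whereas $O(\log(1/\epsilon))$ suffice with randomization [KPW].

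The upper bound in Theorem 3 ignores computation. Once $r$ exceeds a suitable constant times $d\log d+\log n$, however, Theorem 1 attains it explicitly and in the worst case. Its running time is within a factor $\log^{O(1)}(d\log n)$ of the number of bits in the cells that must change.

## 4 Sieves

When $d=n^{1-o(1)}$, power sums exceed the counting bound in (1) by an unbounded factor. To close this gap we construct a *sieve* of capacity $d$. This is a linear sketch from which, whenever $|S|\le d$, we can recover a list $L\supseteq S$ with $|L\setminus S|\le d/2$.

The sieve searches a tree of prefixes, following the group testing algorithms of Cheraghchi and Nakos [CN] and Price and Scarlett [PS]. Two further things are needed here. Each test must support deletions using only $O(1)$ bits, and the description of all the tests must be no larger than the sketch.

### 4.1 The Indexing Scheme for a Sieve

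In this section identifiers are $\ell$-bit strings, $n=2^\ell$ is large, and $d=2^{\ell-b}$ satisfies $n^{1/3}\le d\le n/2$. Let $V$ be whichever of $4d$ and $8d$ is a power of four. Put
$$\beta=\lceil\log\ell\rceil,\quad J=\lfloor b/\beta\rfloor,\quad \eta=2^{-10\beta},\quad D=2^{11\beta+1},\quad z=\eta^2V.$$

**Counters.** We use layered short counters, an idea familiar from [L+]. A *counter tree* represents a multiset on $[V]$ by a complete binary tree with $V$ leaves. A node of height $h$ stores the number of elements below it, modulo $2^{h+1}$. This is a linear sketch of at most $\sum_h(h+1)V/2^h\le4V$ bits.

**Lemma 5:** *From a counter tree holding at most $d$ elements, we can compute a set of at most $d$ leaves containing all of them, in $\tilde O(V)$ time.*

**Proof:** Call a node of height $h$ *heavy* if its true count is at least $2^h$. The root is not heavy, and the children of a node that is not heavy store their counts exactly. We can therefore descend from the root, stop at the first heavy nodes, and output all leaves below them. Every occupied leaf is heavy, so it is output. The chosen subtrees are disjoint, and each has at least as many elements as leaves. ∎

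**Walks.** Take an expander on $[V]$ whose degree is a constant power of two and whose nontrivial normalized eigenvalues have absolute value at most $1/4$. A fixed power of the Margulis–Gabber–Galil graph will do [HLW]. Restricting its transition matrix to at most $V/4$ rows and $V/4$ columns gives norm at most $1/4+1/4$. Hence, for sets $A_i$ of size at most $d$, a walk from a uniform start satisfies
$$\Pr[v_1\in A_1,\dots,v_t\in A_t]\le2^{-t}.\tag{4}$$

Arrange the identifiers in a forest. For $0\le j\le J$, level $j$ consists of the prefixes of length $\ell-b+j\beta$. Level $J+1$ consists of the identifiers themselves. There are $d$ roots, and each node has at most $2^\beta$ children. Nodes on levels $1,\dots,J$ are *inner*; there are at most $2n$ of them.

Each node other than a root has a walk, specified by its own *private bits*.

- An inner node $p$ has $O(\beta)$ private bits. They choose an index $t\in[D]$ and $31\beta$ steps. The walk starts at $u(p,t)$, for a hash function $u$ described below.
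- An identifier $x$ has $O(b)$ private bits, which choose $15b$ steps starting at $x\bmod V$.

For each level $j\ge1$ and step $i$, we keep a counter tree. Each $x\in S$ contributes to it the $i$th vertex on the walk of its level-$j$ ancestor, where $x$ is its own ancestor on the last level. There are at most $46b$ trees, occupying $O(db)$ bits.

**The stored string.** We use fields of degree $2\cdot3^i$ over $GF[2]$, which have the explicit moduli $y^{2\cdot3^i}+y^{3^i}+1$. Choose such a degree $a\in[2\ell,6\ell]$. Let $u$ be a random polynomial of degree less than $zD$ over $GF[2^a]$, with its output truncated to $\log V$ bits. It is $zD$-wise independent and occupies $zDa=O(d)$ bits.

The private bits come from the small-bias method of [NN, AGHP]. Let $k$ be a sufficiently large constant times $db$, and choose a degree $k'\in[2k,6k]$ of the above form. Store two random elements $\alpha,\xi\in GF[2^{k'}]$. Read the concatenation of
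$$\alpha,\ \alpha\xi,\ \dots,\ \alpha\xi^{a-1}$$
as the $k'$ coefficients of a polynomial $g$ over $GF[2^a]$. There are fewer than $n^2$ private bits, and we define the $i$th to be the first bit of $g(i)$.

By interpolation, any nonempty parity of at most $k$ private bits is a nonzero linear form in the coefficient bits. It therefore equals $\mathrm{Tr}(\alpha h(\xi))$ for a nonzero polynomial $h$ of degree less than $a$. Its bias is at most $a2^{-k'}\le2^{-k}$. Fourier expansion now shows that any $j\le k$ private bits satisfy
$$\Pr[\text{they take specified values}]\le2^{-j}+2^{-k}\le2\cdot2^{-j}.\tag{5}$$
The string $(u,\alpha,\xi)$ has $O(db)$ bits.

### 4.2 Updating a Sieve

We use two buffers as in Theorem 1, each holding $\lceil d/\ell^4\rceil$ updates. A batch needs the values of $g$ and $u$ at $O(d/\ell^3)$ points.

Generate the blocks $\alpha\xi^i$ one at a time, using $O(db)$ bits. Cut $g$ and $u$ into pieces of about $d/\ell^3$ coefficients, and evaluate each piece at all the points with a remainder tree, which takes $O(d)$ bits. Accumulate the results, multiplied by the appropriate powers of the points. Then follow the walks and adjust the counters.

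A batch takes $d\log^{O(1)}n$ time and $O(db)$ bits. The worst-case time per update is therefore $\log^{O(1)}n$.

### 4.3 Listing the Contents of a Sieve

Apply Lemma 5 to every counter tree. Say that a node *passes* if, at every step, its walk lies in the set obtained for that level and step. Accept all roots and then, level by level, accept the passing children of accepted nodes. Let $L$ be the set of accepted identifiers. Every ancestor of a member of $S$ is accepted, so $S\subseteq L$.

**Lemma 6:** *With probability $1-2^{-n^{\Omega(1)}}$ over the stored string, the following holds simultaneously for all $S$ with $|S|\le d$: the search takes $d\log^{O(1)}n$ time, and $|L\setminus S|\le d/2$.*

**Proof:** We first choose $u$. For a set $Z$ of $z$ vertices, call an inner node $p$ *exceptional* if $u(p,t)\in Z$ for at least $\eta D$ indices $t$. Since $\eta D\ge2\ell$, this has probability at most
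$$\binom D{\eta D}\eta^{2\eta D}\le(e\eta)^{\eta D}\le n^{-4}.$$
These events are $z$-wise independent. The probability that some $Z$ has $z$ exceptional nodes is thus at most $V^z(2n)^zn^{-4z}\le(8/n^2)^z$. Fix a function $u$ for which this does not happen.

Suppose for now that the private bits are fully independent. Fix $S$, and condition on the private bits of its members and their ancestors. This determines all the sets obtained from Lemma 5. We bound two kinds of bad event.

*Too many identifiers pass.* Let $\pi_x$ be the probability that $x\notin S$ passes. At most $n/d$ identifiers start at any one vertex, so (4) gives $\sum_x\pi_x\le8n2^{-15b}$. The expected number of sets of $d/2$ passing identifiers outside $S$ is at most
$$\frac{(\sum_x\pi_x)^{d/2}}{(d/2)!}\le(16e\,2^{-14b})^{d/2}\le2^{-4db}.$$

*Too many inner nodes are accepted.* Here we may assume $J\ge1$. Consider the vertices from which a random walk passes the test of some inner level with probability greater than $\eta$. By (4) and Markov's inequality, there are at most $JV2^{-31\beta}/\eta\le z$ of them. Extend them to a set $Z$ of size $z$.

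Put $M=Jd$. Let $B$ consist of the roots, the inner ancestors of members of $S$, and the nodes exceptional for $Z$. Then $|B|\le3M$. Inner nodes outside $B$ pass independently, each with probability at most $2\eta$.

If at least $M$ inner nodes outside $B$ are accepted, the first $M$ form a set $F$ whose parents all lie in $B\cup F$. Such a set is determined by scanning the children of $B\cup F$ level by level and marking those in $F$. There are therefore at most $\binom{4M2^\beta}{M}$ choices. The expected number of choices in which every node passes is at most
$$(8e\,2^\beta\eta)^M\le2^{-8\beta M}\le2^{-4db},$$
where we used $J\beta\ge b/2$.

There are at most $(en/d)^d\le2^{3db}$ sets $S$. We have thus covered all bad outcomes by partial assignments to the private bits, whose probabilities under the uniform distribution sum to at most $2^{1-db}$. Each assignment concerns $O(Jd)$ inner nodes and $O(d)$ identifiers, and so fixes at most $k$ bits. By (5), the failure probability for the generated bits is at most $2^{2-db}$.

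If no bad event occurs, the search tests $O((J+1)d2^\beta)$ nodes. Computing their walks in batches, as in Section 4.2, gives the time bound. ∎

**Theorem 4:** *For every $1\le d\le n/2$, there is a string depending only on $n$ and $d$ with which a deterministic algorithm solves both versions of the problem in $O(d\log(n/d))$ bits, including the string. Updates take $\log^{O(1)}n$ time in the worst case, and queries take $d\log^{O(1)}n$ time.*

**Proof:** A separate counter tests whether $|S|\le d$, so we may round $n$ and $d$ up to powers of two. If $d\le\sqrt n$ or $n$ is bounded, use Theorem 1 with $T=d$.

Otherwise put $d_i=d/2^i$, and let $h$ be the first index with $d_h\le d/\log n$. Maintain sieves of capacities $d_0,\dots,d_{h-1}$, with strings satisfying Lemma 6. Also maintain the structure of Theorem 1, with capacity and buffer size $d_h$. The total space is
$$O\Big(d_h\log n+\sum_i d2^{-i}(b+i)\Big)=O(db).$$

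To answer a query, finish the buffered updates and copy the sketches. Put $S_0=S$. Given the sketches of $S_i$, where $|S_i|\le d_i$, sieve $i$ produces a list $L_i\supseteq S_i$. The set $S_{i+1}=L_i\setminus S_i$ has size at most $d_{i+1}$. By linearity, we obtain its sketches by negating those of $S_i$ and inserting $L_i$.

The power sums finally recover $S_h$. We then work backward, using $S_i=L_i\setminus S_{i+1}$. ∎

## 5 Conclusion and Future Directions

We have shown that deterministic straggler identification needs only polylogarithmic update time, even in asymptotically optimal space. Near the exact minimum space, the update cost is inversely proportional to the spare memory, and a plain buffer is optimal.

Three gaps remain. First, Theorem 3 does not cover fewer than $d$ spare bits, and for $r<d\log d$ it leaves a vanishing fraction of universe sizes unsettled in the original problem. Second, our explicit running times exceed the lower bound by polylogarithmic factors. In particular, we do not know whether $O(d)$ words allow deterministic constant-time updates on a word RAM. Third, although a random string almost certainly suffices for Theorem 4, the only deterministic way we know to find one is exhaustive search.
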